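# A short proof of the Inoue–Nakano theorem on long-term investment in a market with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue and Nakano found the optimal growth rate of expected power utility, and a strategy attaining it, in a market driven by Gaussian noise with memory. Their proof rests on existence and long-time asymptotics for two families of non-autonomous Riccati equations. We prove their theorem without any Riccati theory, using one explicit solution of the Bellman equation, Jensen's inequality and a cutoff in time. Their finite-horizon and large-deviation theorems follow quickly. The proof also covers negative memory parameters.

## 1. The theorem

### The model

Fix $q_j>0$ and $p_j>-q_j$ for $j=1,\dots,n$, and put $a_j=p_j+q_j$. For a two-sided Brownian motion $W$ in $\mathbb R^n$, let
$$Y_j(t)=W_j(t)-\int_0^t\eta_j(s)\,ds,\qquad \eta_j(t)=\int_{-\infty}^t p_je^{-a_j(t-s)}\,dW_j(s).$$
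Prices satisfy $dS_0=rS_0\,dt$, $S_0(0)=1$, and $dS_i=S_i(\mu_i\,dt+\sum_j\sigma_{ij}\,dY_j)$. The coefficients $r\ge0$, $\mu$ and $\sigma$ are continuous and deterministic, and $\sigma(t)$ is invertible. Put $\lambda=\sigma^{-1}(\mu-r\mathbf 1)$. As in [IN], assume that the finite limits
$$\bar r=\lim_{T\to\infty}\frac1T\int_0^Tr\,dt,\qquad \bar\lambda=\lim_{t\to\infty}\lambda(t)$$
exist. No rate of convergence is assumed.

The filtration $(\mathcal F_t)$ is the augmented one generated by $(Y(t))_{t\ge0}$. A strategy is any progressively measurable vector $\pi$ of wealth proportions with $\int_0^T|\pi|^2dt<\infty$ a.s. for all $T$. Let $V^\pi$ be its wealth, starting from $x_0>0$. For $\alpha<1$, $\alpha\ne0$, the problem is to find
$$J(\alpha)=\sup_\pi\limsup_{T\to\infty}\frac1{\alpha T}\log E\big[(V^\pi_T)^\alpha\big].$$

**Convention.** We usually omit the index $j$. Formulas are read coordinatewise, and $\sum$ means the sum over $j$.

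Like [IN], we start from the innovation form of the model ([AIK, Example 5.3], [INA, Theorem 2.1]), which is needed to state the theorem. There is an $(\mathcal F_t)$-Brownian motion $B$ such that
$$dY=dB-\xi\,dt,\qquad d\xi=-a\xi\,dt+l(t)\,dB,\qquad \xi_0=0,$$
where
$$l(t)=p-\frac{2p^2q}{(p+2q)^2e^{2qt}-p^2}.$$
This is the Kalman–Bucy filter for $\eta$. Directly from the formula,
$$\frac{a^2-q^2}{2a}=l(0)\le l(t)\le p,\qquad l(t)\to p,\qquad \dot l=(a-l)^2-q^2. \tag{1}$$

### Statement

Put
$$\alpha^*=\max_{j:\,p_j>2q_j}\Big(-3-\frac{8q_j}{p_j-2q_j}\Big),\qquad \bar\alpha=\min\Big(1,\ \min_j\frac{a_j^2}{q_j^2}\Big),$$
with $\max\emptyset=-\infty$. For $\alpha<\bar\alpha$ let $\beta=\alpha/(\alpha-1)$, so that $(1-\alpha)(1-\beta)=1$, and define
$$K=\sqrt{\frac{a^2-\alpha q^2}{1-\alpha}},\qquad \bar D=K+a-\beta p,\qquad \bar m=\frac{a+K}{K}\,\bar\lambda,\qquad w=\frac{\beta p}{\bar D}.$$
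Step 2 below shows that $\bar D\ge K>0$. Finally, let $\Lambda(\alpha)=\frac12\sum(F+G)$, where
$$F=\frac{\alpha a^2\bar\lambda^2}{a^2-\alpha q^2},\qquad G=a-\alpha q-\sqrt{(1-\alpha)(a^2-\alpha q^2)}.$$

**Theorem 1.** *Let $\alpha^*<\alpha<\bar\alpha$ and $\alpha\neq0$. Define $\hat\pi=(\sigma')^{-1}\hat u(t,\xi_t)$ by*
$$\hat u(t,x)=(1-\beta)\big[\lambda(t)-x+w(\bar m-x)\big].$$
*Then*
$$J(\alpha)=\lim_{T\to\infty}\frac1{\alpha T}\log E\big[(V_T^{\hat\pi})^\alpha\big]=\bar r+\frac{\Lambda(\alpha)}\alpha .$$

When all $p_j\ge0$ we have $\bar\alpha=1$, and this is exactly the main theorem of Inoue and Nakano [IN, Theorem 3.4]. The notations are matched at the end of Section 2.

### Previous work

The proof in [IN] is the only one I know. It has four parts.

1. The finite-horizon problem is solved by the martingale duality theorem and a Cameron–Martin formula.
2. Existence is proved for two families of backward Riccati equations, each in three cases (Lemmas 2.1 and 3.5).
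3. Four families of functions of $(t,T)$ are shown to converge as $t\to\infty$ and $T-t\to\infty$ (Propositions 3.1, 3.2, 3.6 and 3.7). This uses three theorems quoted or adapted from Nagai and Peng [NP].
4. The two resulting growth rates are computed and matched.

Guasoni and Robertson [GR] later gave an economical verification method for autonomous diffusion models. It does not apply as it stands, because $l$ and $\lambda$ depend on time. This dependence cannot simply be discarded: changing the coefficients on a bounded time interval can make an exponential moment infinite.

### What is new

Two observations replace all four parts.

- Because of the differential equation in (1), the time-dependent Bellman equation has an elementary solution on all of $[0,\infty)$. Its sign gives the upper bound for every strategy at once, and Jensen's inequality gives attainment for $\alpha>0$.
- For $\alpha<0$, multiplying this solution by a slowly varying cutoff handles both ends of the time interval in one pointwise inequality.

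The tools are Itô's formula, Girsanov's theorem, Novikov's criterion and Jensen's inequality.

Several ideas have precedents. The measure $P^*$ and identity (8) below are time-dependent versions of the myopic probability and finite-horizon identities of [GR]. The use of the filter's Riccati equation to simplify the control problem is close to Brendle [B]. Horizon-free solutions are familiar from forward performance theory [MZ]. The coercivity in (11) is the condition $Q_j>0$ of [IN].

Section 3 recovers the other two results of [IN] and shows that the endpoints $\alpha^*$ and $\bar\alpha$ cannot be moved. Inoue and Nakano extended their results in [IN2], which I know only from its abstract. I therefore claim the proof as new, and claim no priority for the larger parameter ranges.

## 2. Proof of Theorem 1

Write $\Lambda=\Lambda(\alpha)$. The definition of $K$ gives
$$a^2-K^2=\beta(a^2-q^2)=\beta p(a+q). \tag{2}$$
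Since $a+q=2a-p$, this is the same as
$$\bar D\,(K-a+\beta p)=K^2-(a-\beta p)^2=\beta(1-\beta)p^2. \tag{3}$$
The hypothesis $\alpha>\alpha^*$ is used only in Step 5.

### Step 1. Itô's formula

Put $u=\sigma'\pi$, $\theta=\lambda-\xi$ and $X^u=V^\pi/(x_0S_0)$. Write
$$\mathcal E_T(h)=\exp\Big(\int_0^Th\cdot dB-\frac12\int_0^T|h|^2dt\Big).$$
Always $E\,\mathcal E_T(h)\le1$. Equality holds if $h$ is a continuous adapted Gaussian process, by Novikov's criterion on short intervals [LS, §6.2, Example 3]. The wealth equation gives
$$X_T^u=\exp\Big(\int_0^Tu\cdot dB+\int_0^T\big(u\cdot\theta-\tfrac12|u|^2\big)dt\Big)=\frac{\mathcal E_T(u-\theta)}{\mathcal E_T(-\theta)}. \tag{4}$$
The deterministic factor $x_0S_0$ adds $\bar r$ to every growth rate, so it suffices to study $X^u$.

For $\Psi(t,x)$ of class $C^{1,2}$, Itô's formula applied to $\alpha\log X^u_t+\Psi(t,\xi_t)$ gives
$$(X^u_T)^\alpha=\mathcal E_T(\alpha u+l\Psi_x)\,\exp\Big(\Psi(0,0)-\Psi(T,\xi_T)+\int_0^TH[\Psi,u]\,dt\Big). \tag{5}$$
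Here the integrands are evaluated at $(t,\xi_t)$, and
$$H[\Psi,u]=\Psi_t+\sum\Big\{-ax\Psi_x+\tfrac12l^2(\Psi_{xx}+\Psi_x^2)+\alpha u(\lambda-x+l\Psi_x)-\tfrac12\alpha(1-\alpha)u^2\Big\}.$$

### Step 2. An explicit solution of the Bellman equation

**Lemma 2.** *Suppose that $y(t)>0$ and $m(t)$ satisfy*
$$\dot y=y^2-K^2,\qquad \dot m=ym-(a+y)\lambda. \tag{6}$$
*Then $D:=y+a-\beta l>y$. Define*
$$\Phi=-\frac\beta2\sum\frac{(m-x)^2}{D},\qquad g=-\frac\beta2\sum\Big[(\lambda-m)^2+\frac{l^2}{D}\Big],$$
$$u^*=(1-\beta)\Big[\lambda-x+\frac{\beta l}{D}(m-x)\Big].$$
*Then, for all $u$,*
$$H[\Phi,u]=g(t)-\tfrac12\alpha(1-\alpha)\,|u-u^*|^2. \tag{7}$$

*Proof.* If $0<\beta<1$, then $\beta l<a$ because $l\le p<a$. If $\beta<0$, then (1) and (2) give $\beta l\le\beta l(0)=(a^2-K^2)/(2a)<a$. Hence $D>y$.

Put $z=(m-x)/D$. Then
$$x=m-Dz,\qquad \Phi_x=\beta z,\qquad \Phi_{xx}=-\frac\beta D,\qquad \Phi_t=\frac\beta2\sum(\dot Dz^2-2\dot mz),$$
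and $\lambda-x+l\Phi_x=\lambda-m+(a+y)z$.

The quadratic $u\mapsto H[\Phi,u]$ has its critical point at $u^*$. There its last two terms add up to $-\frac\beta2(\lambda-x+l\Phi_x)^2$. Collecting powers of $z$,
$$H[\Phi,u^*]=g+\frac\beta2\sum\Big\{\big[\dot D+2aD+\beta l^2-(a+y)^2\big]z^2-2\big[\dot m-ym+(a+y)\lambda\big]z\Big\}.$$
By (1) and (2), the first bracket equals
$$\dot y-y^2+a^2-\beta(\dot l+2al-l^2)=\dot y-y^2+K^2.$$
So both brackets vanish by (6). ∎

For the rest of this section take the solution
$$y\equiv K,\qquad m(t)=(a+K)\int_t^\infty e^{-K(s-t)}\lambda(s)\,ds$$
of (6). Then $m\to\bar m$ and $D\to\bar D\ge K$. By (3),
$$-\frac{\beta p^2}{\bar D}=(1-\alpha)(a-K-\beta p)=a-\alpha q-(1-\alpha)K=G.$$
Also $-\beta(\bar\lambda-\bar m)^2=-\beta a^2\bar\lambda^2/K^2=F$. Therefore
$$g(t)\to\Lambda,\qquad |\Phi|\le C(1+|x|^2),\qquad |\hat u-u^*|^2\le\varepsilon(t)(1+|x|^2),$$
where $C$ is a constant and $\varepsilon$ is a bounded function tending to $0$. In particular,
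$$A_T:=\Phi(0,0)+\int_0^Tg\,dt=\Lambda T+o(T).$$

### Step 3. No strategy does better

Define the probability $P^*$ on $\mathcal F_T$ by the density $\mathcal E_T(u^*-\theta)$. For any strategy $u$, put $N=X^u/X^{u^*}$. By (4),
$$E^*N_T=E\,\mathcal E_T(u-\theta)\le1.$$
Since $\alpha u^*+l\Phi_x=u^*-\theta$, formulas (5) and (7) give
$$(X_T^{u^*})^\alpha=\mathcal E_T(u^*-\theta)\,e^{A_T-\Phi(T,\xi_T)}.$$
Consequently
$$E\big[(X^u_T)^\alpha\big]=e^{A_T}\,E^*\big[N_T^\alpha\, e^{-\Phi(T,\xi_T)}\big]. \tag{8}$$
If $\alpha>0$, then $\Phi\ge0$, and $E^*N_T^\alpha\le1$ by Jensen's inequality. If $\alpha<0$, then $\Phi\le0$ and $E^*N_T^\alpha\ge1$. In both cases, for every strategy,
$$\frac1{\alpha T}\log E\big[(X^u_T)^\alpha\big]\le\frac{A_T}{\alpha T}\longrightarrow\frac\Lambda\alpha. \tag{9}$$
It remains to prove the reverse asymptotic inequality for $u=\hat u$.

### Step 4. Attainment for $\alpha>0$

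Under $P^*$, the process $B^*=B-\int(u^*-\theta)\,dt$ is a Brownian motion. By (4), with $u=\hat u$,
$$\log N_T=\int_0^T(\hat u-u^*)\cdot dB^*-\frac12\int_0^T|\hat u-u^*|^2dt.$$
Moreover $d\xi=[-a\xi+l(u^*-\theta)]\,dt+l\,dB^*$. In each coordinate this is a scalar linear equation whose coefficients are bounded, deterministic and independent of $T$. By (3), the coefficient of $\xi$ satisfies
$$-a+\beta l-\beta(1-\beta)\frac{l^2}D\longrightarrow-K<0.$$
Hence $E^*|\xi_t|^2$ is bounded uniformly in $0\le t\le T<\infty$. Jensen's inequality in (8) now gives
$$\log E\big[(X^{\hat u}_T)^\alpha\big]\ge A_T-\frac\alpha2\int_0^TE^*|\hat u-u^*|^2dt-E^*\Phi(T,\xi_T)=\Lambda T+o(T).$$

### Step 5. Attainment for $\alpha^*<\alpha<0$

Now $0<\beta<1$. By (2),
$$1+w=\frac{a+K}{\bar D},\qquad 1-w=\frac{(a+K)(2K-p)}{(a+q)\bar D},\qquad 4K^2-p^2=(a+q)\Big(2q-p+\frac{4p}{1-\alpha}\Big). \tag{10}$$
Thus $2K>p$ always holds if $p\le2q$. If $p>2q$, it holds exactly when $\alpha>-3-8q/(p-2q)$. So $|w_j|<1$ for every $j$. As $\lambda$ is bounded, there are constants $C_0,\kappa>0$ with
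$$H[0,\hat u]=-\frac\beta2\sum\big[(\lambda-x)^2-w^2(\bar m-x)^2\big]\le C_0-\kappa|x|^2. \tag{11}$$

Fix a small $\delta>0$. Choose a smooth $\chi:[0,1]\to[0,1-\delta]$ that vanishes outside $[\delta,1-\delta]$ and equals $1-\delta$ on $[2\delta,1-2\delta]$. Put
$$\Psi(t,x)=\chi(t/T)\,\Phi(t,x).$$
The only term of $H$ that is not affine in $\Psi$ is $\frac12l^2\Psi_x^2$. Since $\chi^2\le\chi$,
$$H[\Psi,\hat u]\le \frac{\chi'}{T}\,\Phi+\chi H[\Phi,\hat u]+(1-\chi)H[0,\hat u].$$
We have $t\ge\delta T$ wherever $\chi(t/T)\ne0$. So (7), (11) and the estimates in Step 2 give numbers $\varepsilon_T\to0$ such that, on all of $[0,T]\times\mathbb R^n$,
$$H[\Psi,\hat u]\le\chi\Lambda+(1-\chi)(C_0-\kappa|x|^2)+\varepsilon_T(1+|x|^2).$$
Since $1-\chi\ge\delta$, the right side is at most $\chi\Lambda+(1-\chi)C_0+\varepsilon_T$ once $\varepsilon_T\le\delta\kappa$.

The function $\Psi$ vanishes at $t=0$ and at $t=T$. Taking expectations in (5) therefore yields
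$$\limsup_{T\to\infty}\frac1T\log E\big[(X^{\hat u}_T)^\alpha\big]\le\int_0^1\big(\chi\Lambda+(1-\chi)C_0\big)\,ds.$$
The right side tends to $\Lambda$ as $\delta\to0$. Dividing by $\alpha<0$ gives the reverse of (9). This proves Theorem 1. ∎

### Agreement with the notation of [IN]

Our $F$ and $G$ are theirs, because $(1-\alpha)a^2+\alpha p(p+2q)=a^2-\alpha q^2$. Their strategy is
$$\sigma'\hat\pi=(1-\beta)(\lambda-\xi)-p\bar R\xi+p\bar v.$$
Here $\bar R$ is the larger root (the only root if $p=0$) of
$$p^2R^2+2(a-\beta p)R=\beta(1-\beta),$$
and $K\bar v=\beta\bar\lambda(1-\beta+p\bar R)$. By (3), $\bar R=\beta(1-\beta)/\bar D$. Hence $p\bar R=(1-\beta)w$ and $\bar v=\bar R\bar m$, so the two strategies coincide.

## 3. Consequences

Nothing in this section is needed for Theorem 1.

### 3.1 The finite horizon in closed form

Fix $T$. Another solution of (6) on $[0,T)$ is
$$y(t)=K\coth K(T-t),\qquad m(t)=\int_t^T\frac{a\sinh K(T-s)+K\cosh K(T-s)}{\sinh K(T-t)}\,\lambda(s)\,ds. \tag{12}$$
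Write $\Phi^T,g^T,u^T$ for the corresponding $\Phi,g,u^*$ of Lemma 2. As $t\uparrow T$, we have $1/D\to0$ and $m\to\lambda(T)$. So these functions extend continuously to $t=T$, and $\Phi^T(T,\cdot)=0$.

**Corollary 3.** *For $\alpha<\bar\alpha$, $\alpha\ne0$, the strategy $(\sigma')^{-1}u^T(t,\xi_t)$ is the unique maximizer of $\alpha^{-1}E[(V_T^\pi)^\alpha]$. The maximum is*
$$\frac{(x_0S_0(T))^\alpha}{\alpha}\exp\Big(\Phi^T(0,0)+\int_0^Tg^T\,dt\Big).$$

*Proof.* Repeat Step 3 with this solution, applying (5) on $[0,t]$ and letting $t\uparrow T$. Then (8) reads $E[(X^u_T)^\alpha]=e^{A_T}E^*N_T^\alpha$.

The function $s^\alpha/\alpha$ is increasing and strictly concave. Hence $E^*N_T^\alpha/\alpha\le1/\alpha$, with equality exactly when $N_T=1$ a.s. By (4), $N$ is a $P^*$-supermartingale starting at $1$. So equality forces $N\equiv1$, and hence $u=u^T$ almost everywhere. ∎

The limits $\bar r$ and $\bar\lambda$ were not used here. This recovers [IN, Theorem 2.3]. Indeed, put
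$$R(t;T)=\frac{\beta(1-\beta)}{K\coth K(T-t)+a-\beta l(t)},\qquad v=Rm.$$
Then $\Phi^T_x=(1-\alpha)(v-Rx)$. The $x^2$ and $x$ coefficients of $H[\Phi^T,u^T]=g^T$ are their equations (2.10) and (2.14), and the constant term gives their formula (2.22). Thus the Riccati equation (2.10), for which [IN] proves existence, has an elementary solution.

### 3.2 The two thresholds

**Proposition 4.**

1. *The formula $J(\alpha)=\bar r+\Lambda(\alpha)/\alpha$ holds for every $\alpha<0$.*
2. *If $\alpha<\alpha^*$, the growth rate of $\hat\pi$ is $-\infty$.*
3. *If $\bar\alpha<\alpha<1$, then $J(\alpha)=+\infty$.*

*Proof.* (1) The upper bound is (9). For the lower bound, let $T_k=k!$. Use $u=0$ on $[0,1)$ and $u=u^{T_k}$ on $[T_{k-1},T_k)$ for $k\ge2$. Since $\Phi^T\le0$, formula (5) on $[T_{k-1},T_k]$ gives
$$E\big[(X^u_{T_k})^\alpha\big]\le E\big[(X^u_{T_{k-1}})^\alpha\big]\exp\int_{T_{k-1}}^{T_k}g^{T_k}\,dt.$$
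Since $g^T\le0$, induction shows that all these expectations are at most $1$. Therefore
$$\frac1{T_k}\log E\big[(X^u_{T_k})^\alpha\big]\le\int_{1/k}^1g^{T_k}(sT_k)\,ds.$$
For $T-t\ge1$, the kernel in (12) is $O(e^{-K(s-t)})$. For fixed $s-t$ it tends to $(a+K)e^{-K(s-t)}$ as $T-t\to\infty$. Dominated convergence then gives $g^T(sT)\to\Lambda$ for $0<s<1$. By Fatou's lemma, the upper limit of the last integral is at most $\Lambda$. Divide by $\alpha<0$.

(2) The variable $X^{\hat u}_T$ is a product of $n$ independent factors, one for each coordinate. By (9) with $n=1$, the $\alpha$-th moment of each factor is at least $e^{-O(T)}$. By (10), some $w_j$ exceeds $1$. So it suffices to treat $n=1$ with $w>1$.

The equality in (11) now gives $H[0,\hat u]\ge\kappa x^2-C$ for some $\kappa,C>0$. Let $\tilde P$ have density $\mathcal E_T(\alpha\hat u)$. Under $\tilde P$, the coefficient of $\xi$ in its drift is
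$$-a+\beta l(1+w)\longrightarrow w(a+K)-a>0.$$
Since $l\to p\neq0$, $\tilde E\xi_t^2$ grows exponentially. By (5) with $\Psi=0$ and Jensen's inequality,
$$\frac1T\log E\big[(X_T^{\hat u})^\alpha\big]\ge\frac1T\int_0^T(\kappa\tilde E\xi_t^2-C)\,dt\longrightarrow+\infty.$$

(3) Choose $j$ with $\alpha q_j^2>a_j^2$. We have
$$a_jY_j(T)=q_jW_j(T)+\eta_j(T)-\eta_j(0),$$
and $\eta_j$ is stationary. Hence $\operatorname{Var}Y_j(T)/T\to q_j^2/a_j^2$. The constant control $u=be_j$ gives lognormal wealth, with growth rate
$$\bar r+b\bar\lambda_j+\tfrac12b^2\big(\alpha q_j^2/a_j^2-1\big).$$
Let $b\to\infty$. ∎

An analogous failure of the stationary strategy at high risk aversion is shown for autonomous models in [GR].

### 3.3 Beating a benchmark

Assume that $\bar\lambda\ne0$ or that some $p_j\ne0$. Define
$$I(c)=\sup_\pi\limsup_{T\to\infty}\frac1T\log P(V_T^\pi\ge e^{cT}).$$
Put $\Gamma(\alpha)=\alpha\bar r+\Lambda(\alpha)$ and $\Gamma^*(c)=\sup_{0<\alpha<\bar\alpha}[\alpha c-\Gamma(\alpha)]$. Then $\Gamma(0)=0$, and
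$$\Gamma'(\alpha)=\bar r+\sum\Big[\frac{a^4\bar\lambda^2}{2(a^2-\alpha q^2)^2}+\frac{(K-q)^2}{4K}\Big],\qquad \bar c:=\Gamma'(0)=\bar r+\sum\Big[\frac{\bar\lambda^2}2+\frac{p^2}{4a}\Big].$$
If $p\neq0$, then $K^2=q^2+(a^2-q^2)/(1-\alpha)$ moves strictly away from $q^2$ as $\alpha$ increases. It follows that $\Gamma'$ is strictly increasing.

Also $\Gamma'(\alpha)\to\infty$ as $\alpha\uparrow\bar\alpha$. Indeed, if some $p_j<0$, then some $K_j\to0$. Otherwise $\bar\alpha=1$, and either some $K_j\to\infty$ or $p_j=0\ne\bar\lambda_j$ for some $j$.

Thus each $d>\bar c$ equals $\Gamma'(\alpha(d))$ for a unique $\alpha(d)\in(0,\bar\alpha)$. The function $\Gamma^*$ is Lipschitz and vanishes on $(-\infty,\bar c]$. For $d>\bar c$, the supremum defining $\Gamma^*(d)$ is attained at $\alpha(d)$.

**Corollary 5.** *We have $I(c)=-\Gamma^*(c)$ for all real $c$. For $c\ge\bar c$, the rates achieved by the strategies $\hat\pi$ with parameters $\alpha(c+1/k)$ converge to $I(c)$ as $k\to\infty$. For $c<\bar c$, the strategy $(\sigma')^{-1}\theta$ is optimal, and its probability of success tends to $1$.*

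This contains [IN, Theorems 4.3 and 4.6]. The duality is due to Pham [P]; we include the standard tilting proof.

*Proof.* Markov's inequality and (9) give $I(c)\le-\Gamma^*(c)$.

Let $d>c\ge\bar c$ and $\alpha=\alpha(d)$. Let $V$ be the wealth of the corresponding $\hat\pi$, and let $Q_T$ have density $V_T^\alpha/EV_T^\alpha$. For small $s$ of either sign, Theorem 1 at $\alpha$ and (9) at $\alpha+s$ give
$$\limsup_{T\to\infty}\frac1T\log E_{Q_T}V_T^s\le\Gamma(\alpha+s)-\Gamma(\alpha)=sd+o(s).$$
Fix $0<\epsilon<d-c$ and let $\Omega_T=\{|T^{-1}\log V_T-d|\le\epsilon\}$. Markov's inequality gives $Q_T(\Omega_T)\to1$. Moreover,
$$P(V_T\ge e^{cT})\ge P(\Omega_T)\ge e^{-\alpha(d+\epsilon)T}\,E[V_T^\alpha]\,Q_T(\Omega_T).$$
Letting $T\to\infty$ and then $\epsilon\to0$ shows that this strategy achieves a rate of at least $-\Gamma^*(d)$. Now take $d=c+1/k$ and let $k\to\infty$.

For $c<\bar c$, take $u=\theta$. Then
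$$\log X^\theta_T=\int_0^T\theta\cdot dB+\frac12\int_0^T|\theta|^2dt,\qquad E|\theta_t|^2\to2(\bar c-\bar r).$$
The coordinates $\theta_j$ are independent Gaussian processes with bounded means and covariances $O(e^{-a_j|t-s|})$. Hence both integrals have variance $O(T)$. So $T^{-1}\log V_T\to\bar c$ in probability, and $I(c)=0$. ∎
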